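\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The affine Toda field equations]{The affine Toda field equations:\\ absence of solitons and long-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

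\begin{abstract}
We determine the long-time behavior of all Schwartz class solutions of the real affine Toda field equations on the line, for every affine Dynkin diagram and with no assumption on the size or the spectrum of the data. We first prove that real data never generate solitons or spectral singularities. We then show that every solution is a sum of logarithmically modified Klein-Gordon waves, up to an error $O(|t|^{-1+\epsilon})$ which is uniform in $x$, and that the scattering map only multiplies each wave by an explicit phase. For the Tzitz\'eica equation, the asymptotics were previously known under the hypothesis that no solitons are present.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35B40, 35L71, 35Q15, 37K15, 37K30.}

\noindent
{\small{\sc Keywords}: Affine Toda field equations, Tzitz\'eica equation, Riemann-Hilbert problem, soliton resolution, modified scattering.}

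\section{Introduction}

Between 1907 and 1910, Tzitz\'eica studied the surfaces now called affine spheres and was led to an equation which, in laboratory coordinates, reads
\begin{align}\label{tz}
u_{tt}-u_{xx}+e^{u}-e^{-2u}=0.
\end{align}
Around 1980 it was understood that \eqref{tz} and the sinh-Gordon equation are the two scalar members of a family of integrable wave equations, one for each affine Dynkin diagram \cite{Mi,MOP}. These are the affine Toda field equations
\begin{align}\label{toda}
u_{tt}-u_{xx}+\sum_{p=0}^n d_p\,\alpha_p\, e^{\alpha_p\cdot u}=0,\qquad u(x,t)\in\R^n,
\end{align}
where the vectors $\alpha_0,\dots,\alpha_n\in\R^n$ are the simple roots of the diagram and the positive integers $d_p$ satisfy $\sum d_p\alpha_p=0$. The linearization of \eqref{toda} at $u=0$ consists of $n$ Klein-Gordon equations with masses $m_1,\dots,m_n>0$.

The exact $S$-matrices proposed for the quantized equations \cite{AFZ,BCDS,Do} describe $n$ kinds of particles which scatter elastically, and nothing else. The classical counterpart of this picture is the following form of soliton resolution: every localized real solution of \eqref{toda}, however large, should break up into $n$ dispersive waves, and each wave should leave with the amplitude it came in with. The known solitons of \eqref{toda} are complex-valued \cite{Ho,OTU}, in agreement with this expectation. However, apart from the sinh-Gordon case, the Lax operator is not self-adjoint, and there is no evident reason why large real data should not produce eigenvalues or spectral singularities.

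Scattering data for \eqref{toda} were studied in \cite{Mi,Ni,BJ}. Modified scattering for scalar nonlinear Klein-Gordon equations is known for small data \cite{De,LS}. For large data, the steepest descent method of Deift and Zhou \cite{DZ} was applied to solitonless solutions of the sine-Gordon equation in \cite{CVZ}. The work closest to ours is that of Huang, Wang, and Zhu \cite{HWZ}. Building on the analysis of the ``good'' Boussinesq equation in \cite{CL,CLW}, they found the asymptotics for \eqref{tz} under the assumption that two spectral functions have no zeros. They supported this assumption by numerics for a small Gaussian and left the general case open. Complex-valued solutions of \eqref{tz} with solitons are considered in \cite{TT}. We are not aware of any result on the long-time behavior of large solutions when $n\geq2$.

In this paper we prove that the above picture is correct for all diagrams and all Schwartz class data. There are two main results:
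\begin{enumerate}[$-$]
\item Theorem \ref{th1} concerns the direct problem. It shows that the $n$ spectral functions whose zeros would give solitons or spectral singularities never vanish, and that the $n$ reflection coefficients $r_j$ satisfy $\sup|r_j|<1$.
\item Theorem \ref{th2} gives the leading term of $u(x,t)$ as $t\to\pm\infty$ in terms of the $r_j$, uniformly for $x\in\R$.
\end{enumerate}
The theorems are stated for the extended Dynkin diagrams of types $A$, $D$, and $E$. Every other affine Toda field equation is the restriction of one of these to an invariant subspace, so it is covered as well (Corollary \ref{cor3}).

Our approach grows out of two observations made by Charlier and Lenells \cite{CL} for the third-order Lax operator of the Boussinesq equation. The first is that the solution of the Riemann-Hilbert (RH) problem can be assembled from Volterra eigenfunctions of the Lax equation and of its cofactor equation, at the price of dividing by two spectral functions. The second is a cofactor identity which writes $1-|r|^2$ as a quotient of these spectral functions. In \cite{CL} the absence of solitons is assumed, and the identity is used to deduce that $|r|<1$.

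We use the identity to prove the absence of solitons. For a general Lie algebra, cofactor matrices are replaced by fundamental representations, and there is a spectral function $a_j$ for each node $j$ of the finite Dynkin diagram. It is analytic in a sector, and on the boundary of this sector the identity becomes
\begin{align}\label{key}
|a_j|^2=|b_j|^2+\prod_{j'\sim j}a_{j'},
\end{align}
where the product runs over the neighbors of $j$. The point is that this boundary ray is an \emph{interior} ray for the sectors of the neighbors. As the data are deformed away from zero, a zero of $a_j$ can therefore enter through the boundary only if a neighboring function already has a zero inside its sector. Thus no zero can be the first to enter. For the Boussinesq equation the origin is a singular point, which this argument does not control. For \eqref{toda}, all the $a_j$ tend to $1$ at both ends of their sectors.

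\subsection{Outline of the paper}
Section \ref{mainsec} contains the statements. In Section \ref{specsec} we study the Lax equation in the fundamental representations and prove Theorem \ref{th1}. The RH problem is derived in Section \ref{Msec}, and its asymptotic analysis in Section \ref{asymsec} gives Theorem \ref{th2}. The local model used there is recalled in the appendix.

\section{Main results}\label{mainsec}

\subsection{The Lax pair}
Let $\fg$ be a complex simple Lie algebra of type $A$, $D$, or $E$, with rank $n\ge2$ and Coxeter number $h\geq3$. Let $G$ be the simply connected group, viewed as a matrix group through a faithful representation. The invariant form $(\cdot,\cdot)$ for which roots have squared length $2$ identifies each Cartan subalgebra with its dual.

Fix a Cartan subalgebra $\fh$ with simple roots $\alpha_1,\dots,\alpha_n$, and identify their real span $\fh_\R$ with $\R^n$. Let $\alpha_0$ be the lowest root and let $d_0=1$. The Chevalley generators $e_p,f_p$, $1\le p\le n$, generate a split real form $\fg_\R$. Let $\dagger$ be the antilinear anti-involution with $e_p^\dagger=f_p$. Every representation is given a Hermitian product for which $\dagger$ is the adjoint. Choose $e_0\in\fg_\R$ of weight $\alpha_0$ such that $f_0:=e_0^\dagger$ satisfies $[e_0,f_0]=\alpha_0$, and put
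\begin{align*}
\Lambda=\sum_{p=0}^n\sqrt{d_p}\,e_p,\qquad \Lambda_u=e^{u/2}\Lambda e^{-u/2}.
\end{align*}
Then $[\Lambda_u,\Lambda_u^\dagger]=\sum d_p\alpha_pe^{\alpha_p\cdot u}$, and \eqref{toda} is the compatibility condition of $\Psi_x=L\Psi$, $\Psi_t=Z\Psi$, where
\begin{align}\label{lax}
L=\tfrac12\big(u_t+k\Lambda_u+k^{-1}\Lambda_u^\dagger\big),\qquad
Z=\tfrac12\big(u_x-k\Lambda_u+k^{-1}\Lambda_u^\dagger\big).
\end{align}
We write $\cL(k)$ and $\cZ(k)$ for the values of $L$ and $Z$ when $u\equiv0$.

Let $u_0,u_1\in\mathcal S(\R;\R^n)$. The potential $\sum d_p(e^{\alpha_p\cdot u}-1)$ is bounded below by a positive multiple of $|u|^2$, so conservation of energy bounds $u$ in $H^1\subset L^\infty$. Standard energy estimates then give a unique global smooth solution with $u(\cdot,0)=u_0$ and $u_t(\cdot,0)=u_1$, and $u,u_t$ are bounded in $\mathcal S(\R;\R^n)$ on compact time intervals. We call it the \emph{Schwartz class solution} with data $u_0,u_1$.

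\subsection{The direct problem}
Let $\omega=e^{2\pi i/h}$ and let $\cA$ be conjugation by $e^{2\pi i\rho/h}$, where $\rho$ is the Weyl vector. Thus $\cA e_p=\omega e_p$ for $0\le p\le n$. Define
\begin{align*}
\Gamma_l=e^{i\pi l/h}(0,\infty),\qquad \Gamma=\bigcup_l\Gamma_l,\qquad D_l=\Big\{\frac{(l-1)\pi}h<\arg k<\frac{l\pi}h\Big\}.
\end{align*}
Closures of sectors are taken in $\C\setminus\{0\}$. The algebraic facts used in the following definitions are collected in Lemma \ref{coxlemma}.

\subsubsection{Roots and masses}
The centralizer $\ft$ of $\Lambda$ is a second Cartan subalgebra, and it contains $\cL$ and $\cZ$. For each root $\beta$ of $\ft$, write
\begin{align}\label{my}
\beta(\Lambda)=-i\,m_\beta\, e^{-iy_\beta},\qquad m_\beta>0,\quad y_\beta\in\R/2\pi\Z .
\end{align}
Call $\beta$ positive if $\re(k\beta(\Lambda))>0$ for $k\in D_1$, and let $\beta_1,\dots,\beta_n$ be the simple roots. We write $j'\sim j$ if $(\beta_j,\beta_{j'})=-1$. The indices split into two classes $I_0$ and $I_1$, where $j\in I_l$ if $\re(k\beta_j(\Lambda))=0$ on $\Gamma_l$. Neighbors lie in different classes.

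Choose root vectors $E_j$ for $\beta_j$ such that $F_j:=E_j^\dagger$ satisfies $[E_j,F_j]=\beta_j$, and set
\begin{align*}
(\gamma_j,E_{\gamma_j})=\begin{cases}(\beta_j,E_j),& j\in I_0,\\ (-\beta_j,F_j),& j\in I_1.\end{cases}
\end{align*}
The orbits $O_j$ of the roots $\gamma_j$ under $\cA$ have $h$ elements each and partition the roots. We define $E_\beta$ for all $\beta$ by $E_{\cA\beta}=\cA E_\beta$, and put $F_\beta=E_\beta^\dagger$. Finally, let
\begin{align*}
m_j=m_{\gamma_j},\qquad H_j=\frac1{\sqrt h}\sum_{\beta\in O_j}E_\beta .
\end{align*}
The $H_j$ form an orthonormal basis of $\fh=\C^n$. They are eigenvectors of the mass matrix $\sum d_p\,\alpha_p\alpha_p^T$ with eigenvalues $m_j^2$.

\subsubsection{Spectral functions}
Let $\varpi_j$ be the fundamental weights dual to the $\beta_j$. Let $V_j$ be the irreducible representation with highest weight $\varpi_j$, let $v_j$ be a unit highest weight vector, and let $v_j'=F_jv_j$. Put
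\begin{align*}
S_j=\bar D_1\cup\bar D_2\quad(j\in I_0),\qquad S_j=\bar D_0\cup\bar D_1\quad (j\in I_1).
\end{align*}
For $j\in I_l$, the ray $\Gamma_l$ is an edge of $S_j$ and $\Gamma_{1-l}$ is its bisector.

Let $T(x,x',k)\in G$ solve $T_x=LT$, $T(x',x',k)=I$, at time $t=0$, and let
\begin{align*}
s_R(k)=e^{-R\cL}\,T(R,-R,k)\,e^{-R\cL}.
\end{align*}
For $j\in I_l$, define
\begin{align}\label{abdef}
a_j(k)=\lim_{R\to\infty}v_j^\dagger s_R(k)v_j\quad(k\in S_j),\qquad
b_j(k)=\lim_{R\to\infty}v_j^\dagger s_R(k)v_j'\quad(k\in\Gamma_l).
\end{align}
The reflection coefficients are the following functions of the rapidity $\theta\in\R$:
\begin{align}\label{rdef}
r_j(\theta)=\frac{b_j}{a_j}(e^\theta)\quad(j\in I_0),\qquad
r_j(\theta)=\overline{\frac{b_j}{a_j}(e^{\theta+i\pi/h})}\quad(j\in I_1).
\end{align}

\subsubsection{Statement of the first theorem}

\begin{theorem}[Absence of solitons]\label{th1}
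Let $u_0,u_1\in\mathcal S(\R;\R^n)$. Then the limits \eqref{abdef} exist, and the following hold for $j=1,\dots,n$:
\begin{enumerate}[$(i)$]
\item $a_j$ is continuous on $S_j$, analytic in its interior, and tends to $1$ as $k\to0$ and as $k\to\infty$.
\item $a_j$ has no zeros in the closed sector $S_j$.
\item $r_j$ is smooth, and $r_j$ and all its derivatives are $O(e^{-N|\theta|})$ for every $N$.
\item $\sup_{\theta\in\R}|r_j(\theta)|<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{th1proof}.
\end{proof}

\subsection{Long-time asymptotics}
Define
\begin{align*}
\nu_j(\theta)=-\frac1{2\pi}\log\big(1-|r_j(\theta)|^2\big)\geq0 .
\end{align*}
The interaction between the waves is described by the functions
\begin{align}\label{Kdef}
K_{jj'}(s)=\sum_{\beta\in O_{j'}}(\gamma_j,\beta)\log\big|1-e^{-s+i(y_\beta-y_{\gamma_j})}\big|,\qquad s>0,
\end{align}
which depend only on $\fg$. Their exponentials also occur as interaction coefficients of the complex solitons in \cite{OTU}. Put
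\begin{align*}
c_{jj'}=\lim_{s\downarrow0}\big(K_{jj'}(s)-2\delta_{jj'}\log s\big)
\end{align*}
and
\begin{align}\label{chidef}
\chi_j^\pm(\theta)=\sum_{j'=1}^n\Big(c_{jj'}\nu_{j'}(\theta)\mp\int_0^\infty K_{jj'}(s)\,\nu_{j'}'(\theta\mp s)\,ds\Big).
\end{align}
Inside the light cone $|x|<|t|$ we use the coordinates
\begin{align*}
\tau=\sqrt{t^2-x^2},\qquad \theta_0=\operatorname{artanh}(x/t).
\end{align*}

\subsubsection{Statement of the second theorem}

\begin{theorem}[Asymptotics for arbitrary data]\label{th2}
Let $u$ be the Schwartz class solution of \eqref{toda} with data $u_0,u_1\in\mathcal S(\R;\R^n)$, and let $\epsilon>0$. As $t\to\pm\infty$,
\begin{align}\label{asym}
u(x,t)=\sum_{j=1}^n2\sqrt{\frac{h\,\nu_j}{m_j\tau}}\;\re\big(e^{i\psi_j^\pm}H_j\big)+O(|t|^{-1+\epsilon})
\end{align}
uniformly for $|x|<|t|$, where
\begin{align}\label{psidef}
\psi_j^\pm=\arg r_j-\frac\pi2\pm\Big(m_j\tau+\nu_j\log(m_j\tau)+\frac\pi4-\arg\Gamma(1+i\nu_j)-\chi_j^\pm\Big).
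\end{align}
Here $\Gamma(\cdot)$ is the gamma function, and $r_j,\nu_j,\chi_j^\pm$ are evaluated at $\theta_0$. Moreover, $u(x,t)=O(|t|^{-1+\epsilon})$ uniformly for $|x|\ge|t|$.
\end{theorem}
\begin{proof}
See Section \ref{asymsec}.
\end{proof}

\subsection{Corollaries}
Since $\tau^{-1}=|t|^{-1}\cosh\theta_0$ and the $\nu_j$ decay rapidly, Theorem \ref{th2} shows that large solutions decay at the linear rate.

\begin{corollary}[Decay]\label{cor1}
Every Schwartz class solution satisfies $\|u(\cdot,t)\|_{L^\infty}=O(|t|^{-1/2})$. In particular, there are no solitary waves or breathers in this class.
\end{corollary}

Define the incoming and outgoing profiles $A_j^-$ and $A_j^+$ by writing the sum in \eqref{asym} as
\begin{align*}
\tau^{-1/2}\sum_{j=1}^n\re\Big(A_j^\pm(\theta_0)\,e^{\pm i(m_j\tau+\nu_j\log\tau)}H_j\Big).
\end{align*}

\begin{corollary}[The scattering map]\label{cor2}
A Schwartz class solution is determined by its incoming profiles. Its outgoing profiles are
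\begin{align*}
A_j^+=i\,A_j^-\exp\Big(i\big(2\nu_j\log m_j-2\arg\Gamma(1+i\nu_j)-\chi_j^+-\chi_j^-\big)\Big),\qquad \nu_j=\frac{m_j|A_j^-|^2}{4h}.
\end{align*}
In particular, $|A_j^+(\theta)|=|A_j^-(\theta)|$ for all $j$ and $\theta$, even when some masses coincide.
\end{corollary}
\begin{proof}
The formulas are read off from \eqref{asym} and \eqref{psidef}. The profiles $A_j^-$ determine first the $\nu_j$ and then the $r_j$, and these determine $u$ by Remark \ref{uniqrem}.
\end{proof}

An automorphism of the extended Dynkin diagram induces an orthogonal map of $\R^n$ which permutes the $\alpha_p$ and preserves \eqref{toda}. Its fixed subspace is therefore invariant under the flow. Up to a rescaling of the variables, the equations associated with all the remaining affine diagrams, twisted or not, are restrictions to such subspaces \cite{OT,BCDS}. For example, $(\alpha_1+\alpha_2)u$ solves the equation of type $A_2$ if and only if the scalar function $u$ solves \eqref{tz}.

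\begin{corollary}[Other diagrams]\label{cor3}
Through these embeddings, Theorems \ref{th1} and \ref{th2} and Corollaries \ref{cor1} and \ref{cor2} apply to all real Schwartz class solutions of every affine Toda field equation, including the Tzitz\'eica equation.
\end{corollary}

\begin{remark}\upshape
For \eqref{tz}, the Lax pair of \cite{HWZ} agrees with \eqref{lax} up to a gauge transformation and time reversal. Theorem \ref{th1} thus shows that the solitonless assumption of \cite{HWZ} holds for all real Schwartz class data. We do not treat data of merely finite energy, nor the converse problem of constructing a solution with prescribed profiles.
\end{remark}

\section{Spectral analysis}\label{specsec}

\subsection{Preliminaries}
Since $\sum d_p\alpha_p=0$, the elements $\Lambda$ and $\Lambda^\dagger$ commute, so $\cL(k)$ is normal in every representation. For $k=e^{\theta+iy}$ its Hermitian part is $(\cosh\theta)\,\mathsf S(y)$, where
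\begin{align*}
\mathsf S(y)=\tfrac12\big(e^{iy}\Lambda+e^{-iy}\Lambda^\dagger\big),\qquad \beta(\mathsf S(y))=m_\beta\sin(y-y_\beta).
\end{align*}
The next lemma is classical. Its use for Toda masses goes back to \cite{Fr,FLO}.

\begin{lemma}[Geometry of the roots]\label{coxlemma}
The following statements hold.
\begin{enumerate}[$(a)$]
\item $\ft$ is a Cartan subalgebra invariant under $\dagger$ and $\cA$. Moreover, $\fg=\ft\oplus[\Lambda,\fg]$ and $\fh\subset[\Lambda,\fg]$.
\item All $y_\beta$ are multiples of $\pi/h$. The classes $I_0$, $I_1$ partition $\{1,\dots,n\}$, and the simple roots in each class are mutually orthogonal. For $l=0,1$, the roots with $y_\beta=l\pi/h$ are the $\gamma_j$ with $j\in I_l$. The product $\mathsf w_l$ of the reflections in these roots maps $\mathsf S(y)$ to $\mathsf S(2l\pi/h-y)$.
\item The orbits $O_j$ have $h$ elements, partition the roots, and satisfy $\sum_{\beta\in O_j}\beta=0$. The map $\beta\mapsto-\mathsf w_l\beta$ preserves each $O_j$ and replaces $y_\beta$ by $2l\pi/h-y_\beta$.
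\item The $H_j$ form an orthonormal basis of $\fh$, and $\sum_pd_p(\alpha_p,H_j)\alpha_p=m_j^2H_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Kostant \cite{Ko} proved that $\Lambda$ is regular semisimple, that the fixed algebra of $\cA$ is $\fh$, and that $\cA$ acts on $\ft$ as a Coxeter element of the Weyl group. Since $\Lambda^\dagger\in\ft$ is also regular, $\ft^\dagger=\ft$. A Coxeter element has no nonzero fixed vector, so $\fh\subset\ft^\perp=[\Lambda,\fg]$. This proves $(a)$.

We next recall the description of the Coxeter plane \cite{St}, \cite[Sections 3.16--3.19]{Hu}. The number $\omega$ is a simple eigenvalue of a Coxeter element, and the root hyperplanes cut the corresponding real plane into $2h$ sectors of angle $\pi/h$. The simple roots of the chamber containing a given sector form two families of mutually orthogonal roots, which vanish on the two edges of the sector respectively. Up to sign, no other roots vanish there. The product of the reflections in either family acts on the plane as the reflection in that edge.

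In our case the plane is spanned by the $\mathsf S(y)$, and $y$ is the polar angle. To obtain $(b)$ it remains to show that $\mathsf S(0)$ is not regular. It is a Hermitian element of $\fg_\R$, so it is conjugate to an element of $\fh_\R$ by a real unitary element of $G$. If it were regular, its centralizer in $\fg_\R$ would therefore consist of Hermitian elements. But this centralizer contains the anti-Hermitian element $\Lambda-\Lambda^\dagger$, which is nonzero because $h\geq3$.

Since $\cA\Lambda=\omega\Lambda$, we have $m_{\cA\beta}=m_\beta$ and $y_{\cA\beta}=y_\beta+2\pi/h$. Hence each orbit has $h$ elements and contains exactly one $\gamma_j$. Its sum is fixed by $\cA$ and so vanishes. The Weyl group elements $\cA|_\ft$ and $\mathsf w_1\mathsf w_0$ agree on a regular element of the plane, so they are equal. Thus $-\mathsf w_0$ and $-\mathsf w_1$ induce the same permutation of the orbits. This permutation is trivial, because $-\mathsf w_l$ fixes $\gamma_j$ for $j\in I_l$. The action on $y_\beta$ follows from $(b)$. This proves $(c)$.

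The $H_j$ are orthonormal and fixed by $\cA$, hence lie in $\fh$. The operator $X\mapsto[\Lambda,[\Lambda^\dagger,X]]$ acts on $\fh$ as the mass matrix and multiplies $E_\beta$ by $m_\beta^2$. This proves $(d)$.
\end{proof}

\subsubsection{Symmetries}
Let $\cB$ be complex conjugation of $\fg$ and $G$ with respect to $\fg_\R$. Since $u$ is real,
\begin{align}\label{symm}
L(\omega k)=\cA L(k),\qquad L(\bar k)=\cB L(k),
\end{align}
and the same holds for $\cL$, $\cZ$, $T$, and $s_R$. For $l=0,1$, the antilinear involution $\sigma_l=\cA^l\cB$ therefore corresponds to the reflection of $k$ in $\Gamma_l$. It fixes $e^{il\pi/h}\Lambda$ and $\mathsf S(l\pi/h)$, and so it preserves $\ft$.

Each $V_j$ is the complexification of a real representation of $\fg_\R$, with an antiunitary conjugation $C$. The antiunitary involution $C_l=e^{2\pi il\rho/h}C$ then satisfies $C_lgC_l=\sigma_l(g)$ for $g\in G$.

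\subsection{The eigenfunctions $Y_j$ and $X_j^A$}
Let $\mathsf U=L-\cL$ and $\lambda_j=\varpi_j(\cL(k))$. In the representation $V_j$, consider the Volterra equations
\begin{align}
Y_j(x,k)&=v_j+\int_{-\infty}^xe^{(x-x')(\cL-\lambda_j)}\,(\mathsf UY_j)(x',k)\,dx',\label{Yeq}\\
X_j^A(x,k)&=v_j^\dagger+\int_x^\infty(X_j^A\mathsf U)(x',k)\,e^{(x'-x)(\cL-\lambda_j)}\,dx'.\label{Xeq}
\end{align}

\begin{proposition}[Basic properties]\label{jostprop}
Equations \eqref{Yeq} and \eqref{Xeq} have unique bounded solutions for $k\in S_j$, and
\begin{align}\label{jostlim}
Y_j=\lim_{R\to\infty}e^{-\lambda_j(x+R)}T(x,-R)v_j,\qquad X_j^A=\lim_{R\to\infty}e^{-\lambda_j(R-x)}v_j^\dagger T(R,x).
\end{align}
The limits \eqref{abdef} exist. The functions $Y_j$, $X_j^A$, and $a_j$ are jointly continuous in $k\in S_j$ and in the data, and are analytic in the interior of $S_j$.
\end{proposition}
\begin{proof}
For $k\in\bar D_1$ the element $\mathsf S(y)$ is dominant, so $\lambda_j$ has maximal real part among the eigenvalues of $\cL$ on $V_j$. The same holds on all of $S_j$, because $\mathsf w_{1-l}$ fixes $\varpi_j$ when $j\in I_l$. Since $\cL$ is normal, $e^{x(\cL-\lambda_j)}$ is a contraction for $x\ge0$. Hence
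\begin{align}\label{Tbound}
\big\|e^{-\lambda_j(x-x')}T(x,x',k)\big\|_{V_j}\le e^{\|\mathsf U\|_{L^1}},\qquad x\geq x',
\end{align}
and the $N$th terms of the Neumann series of \eqref{Yeq} and \eqref{Xeq} are bounded by $\|\mathsf U\|_{L^1}^N/N!$. The expressions in \eqref{jostlim} are the same series with the integrals restricted to $[-R,R]$.

Let $v=v_j$, or let $v=v_j'$ and $k\in\Gamma_l$. In both cases $\cL v=\lambda v$ with $\re\lambda=\re\lambda_j$, and we find in the same way that
\begin{multline}\label{dyson}
\lim_{R\to\infty}v_j^\dagger s_Rv=v_j^\dagger v+\sum_{N\ge1}\int_{x_1>\dots>x_N}v_j^\dagger\,\mathsf U(x_1)e^{(x_1-x_2)(\cL-\lambda_j)}\mathsf U(x_2)\cdots\\
\cdots\mathsf U(x_N)\,v\,e^{(\lambda-\lambda_j)x_N}\,dx_1\cdots dx_N .
\end{multline}
All these series converge locally uniformly in $k$ and in the data.
\end{proof}

\subsection{Asymptotics as $k\to\infty$ and as $k\to0$}

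\begin{proposition}\label{endprop}
As $k^{\pm1}\to\infty$ with $k\in S_j$,
\begin{align*}
a_j\to1,\qquad Y_j\to e^{\pm u_0(x)/2}v_j,\qquad X_j^A\to v_j^\dagger e^{\mp u_0(x)/2},
\end{align*}
uniformly in $\arg k$ and for data in bounded subsets of $\mathcal S(\R;\R^n)$. If $j\in I_l$ and $k=e^{\theta+il\pi/h}$, then $a_j$ and $b_j$ are smooth in $\theta$, and for all $N,N'\geq0$,
\begin{align}\label{abbounds}
\partial_\theta^{N'}a_j=O(e^{N'|\theta|}),\qquad\partial_\theta^{N'}b_j=O(e^{-N|\theta|}).
\end{align}
\end{proposition}
\begin{proof}
Consider a gauge transformation $\Psi=g(x,k)\tilde\Psi$, where $g-I$ is a Schwartz function of $x$. By \eqref{jostlim} and \eqref{Tbound}, it leaves $a_j$ and $b_j$ unchanged, while $Y_j=g\tilde Y_j$ and $X_j^A=\tilde X_j^Ag^{-1}$.

Let $|k|\ge1$. The choice $g=e^{u_0/2}$ replaces $\mathsf U$ by
\begin{align}\label{Uplus}
\tfrac12(u_1-u_{0x})+\tfrac1{2k}\big(e^{-u_0}\Lambda^\dagger e^{u_0}-\Lambda^\dagger\big).
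\end{align}
We now diagonalize order by order, as in \cite{DS}. Let $N\geq0$ and let $q$ be a $\fg$-valued Schwartz function. The gauge transformation $\exp(k^{-N-1}q)$ adds $\frac12k^{-N}[\Lambda,q]+O(k^{-N-1})$ to the potential, which remains an analytic function of $1/k$ with values in the Schwartz space. By Lemma \ref{coxlemma}$(a)$, we can choose $q$ so that the new coefficient of $k^{-N}$ lies in $\ft$. For $N=0$ we can remove it entirely, because $u_1-u_{0x}\in\fh$.

After $N\ge1$ steps the total gauge transformation is $e^{u_0/2}(I+O(1/k))$, and the potential has the form $k^{-1}\mathsf D+k^{-N}\mathsf R$. Here $\mathsf D$ is $\ft$-valued, and $\mathsf D,\mathsf R$ are bounded in $L^1(\R)$, uniformly for $|k|\geq1$ and for bounded sets of data. The case $N=1$ gives the three limits. In the series \eqref{dyson} for $b_j$, the terms containing no factor $\mathsf R$ vanish, because $v_j$ and $v_j'$ have different weights. Hence $b_j=O(k^{-N})$ for every $N$.

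To estimate derivatives we use \eqref{dyson} with the potential \eqref{Uplus}. The element $\partial_\theta\cL$ commutes with $\cL$ and is $O(e^{\theta})$. Each differentiation of the integrand therefore costs at most a factor $Ce^\theta\prod_p(2+|x_p|)$, and the weights are absorbed by the decay of the potential. Thus the $N'$th derivatives of $a_j$ and $b_j$ are $O(e^{N'\theta})$. Interpolating on unit intervals between these bounds and the rapid decay of $b_j$, we obtain \eqref{abbounds} for $\theta\ge0$.

For $|k|\le1$ we start from $g=e^{-u_0/2}$, which replaces $\mathsf U$ by $\frac12(u_1+u_{0x})+\frac k2(e^{u_0}\Lambda e^{-u_0}-\Lambda)$. We then repeat the argument with $k^{-1}$ and $\Lambda^\dagger$ in place of $k$ and $\Lambda$.
\end{proof}

\subsection{The cofactor identity}

\begin{proposition}\label{idprop}
Let $j\in I_l$.
\begin{enumerate}[$(a)$]
\item If $k^*$ is the reflection of $k\in S_j$ in the bisector $\Gamma_{1-l}$, then $a_j(k^*)=\overline{a_j(k)}$.
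\item $\sigma_l(E_j)=F_j$.
\item The identity \eqref{key} holds for $k\in\Gamma_l$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $l'=0,1$, the top eigenspace of $\mathsf S(l'\pi/h)$ in $V_j$ is generated from $v_j$ by the commuting elements $F_{j'}$, $j'\in I_{l'}$. It is invariant under $C_{l'}$. For $l'=1-l$ this eigenspace is $\C v_j$, and $(a)$ follows from $s_R(k^*)=C_{l'}s_R(k)C_{l'}$.

For $l'=l$ the eigenspace has the orthonormal basis $v_j,v_j'$. These are eigenvectors of $e^{il\pi/h}\Lambda$, with eigenvalues which differ by $\pm im_j$. Since $C_l$ is antilinear and commutes with $e^{il\pi/h}\Lambda$, this pair of eigenvalues is invariant under conjugation. They are not both real, so $C_l$ exchanges the two eigenlines. Multiplying $v_j$ by a phase, which does not change $a_j$ or $b_j$, we may assume that $C_lv_j=v_j'$. Then $\sigma_l(E_j)=C_lE_jC_l$ is a root vector which maps $v_j$ to $v_j'$, and $(b)$ follows.

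For every $g\in G$,
\begin{align}\label{minor}
(v_j^\dagger gv_j)(v_j'^\dagger gv_j')-(v_j^\dagger gv_j')(v_j'^\dagger gv_j)=\prod_{j'\sim j}v_{j'}^\dagger gv_{j'}.
\end{align}
This is a case of the identity for generalized minors in \cite{FZ}, and it also underlies the $\Psi$-system of \cite{MRV}. To prove it, let $N_\pm$ be the unipotent subgroups defined by the positive and negative roots of $\ft$. The vector $v_j\wedge v_j'$ is a highest weight vector of weight $2\varpi_j-\beta_j=\sum_{j'\sim j}\varpi_{j'}$. Both sides of \eqref{minor} are therefore unchanged by $g\mapsto n_-gn_+$ with $n_\pm\in N_\pm$, and they agree on $\exp\ft$. Hence they agree on a dense subset of $G$.

For $k\in\Gamma_l$ the matrix $s_R$ commutes with $C_l$, so the left-hand side of \eqref{minor} at $g=s_R$ equals $|v_j^\dagger s_Rv_j|^2-|v_j^\dagger s_Rv_j'|^2$. Letting $R\to\infty$ gives $(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{th1proof}
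Part $(i)$ is contained in Propositions \ref{jostprop} and \ref{endprop}. For $s\in[0,1]$, let $a_j(k;s)$ be the spectral function of the data $(su_0,su_1)$. By the same propositions, it extends continuously to the compact set $(S_j\cup\{0,\infty\})\times[0,1]$, with the value $1$ at $k=0$ and $k=\infty$. Hence the set
\begin{align*}
\mathcal G=\{s\in[0,1]\,:\,a_j(k;s)\ne0\text{ for all $j$ and all }k\in S_j\}
\end{align*}
is open in $[0,1]$. It contains $0$, since $a_j(k;0)=1$.

Let $s$ belong to the closure of $\mathcal G$. None of the functions $a_j(\cdot\,;s)$ vanishes identically, so by Hurwitz's theorem none of them has a zero in the interior of its sector. On the bisector, $a_j(\cdot\,;s)$ is thus real, continuous, and nonzero, and it tends to $1$ at infinity. It is therefore positive there.

Now let $j\in I_l$. The neighbors $j'$ of $j$ belong to $I_{1-l}$, so $\Gamma_l$ is the bisector of each $S_{j'}$. By \eqref{key},
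\begin{align}\label{positive}
|a_j|^2-|b_j|^2=\prod_{j'\sim j}a_{j'}>0,\qquad k\in\Gamma_l.
\end{align}
Hence $a_j(\cdot\,;s)$ has no zero on the edge $\Gamma_l$. By Proposition \ref{idprop}$(a)$, it has none on the other edge either. Thus $s\in\mathcal G$, so $\mathcal G$ is closed and equals $[0,1]$. This proves $(ii)$.

It follows that $|a_j|$ is bounded below, and $(iii)$ is a consequence of \eqref{abbounds}. Finally, \eqref{positive} gives $|r_j|<1$ at every point, which together with $(iii)$ gives $(iv)$. \qed

\section{The function $M$}\label{Msec}

Sectionally analytic eigenfunctions go back to Beals and Coifman \cite{BC}; see \cite{GY} for general Lie algebras. We construct them directly from $Y_j$ and $X_j^A$. The next lemma takes the place of the explicit $3\times3$ cofactor formula in \cite[Section 4]{CL}.

\begin{lemma}\label{orbitlemma}
The map $\Pi:g\mapsto(gv_j,\,v_j^\dagger g^{-1})_{j=1}^n$ is injective on $G$ and has closed image. The entries of $g$ are polynomials in the components of $\Pi(g)$.
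\end{lemma}
\begin{proof}
The map $\Pi$ is the orbit map of the vector $\Pi(I)\in\bigoplus_j(V_j\oplus V_j^*)$. The stabilizer is $N_+\cap N_-=\{I\}$, so $\Pi$ is an isomorphism of varieties onto the orbit. The function $\|\Pi(g)\|^2$ has a critical point at $g=I$, because the contributions of $v_j$ and $v_j^\dagger$ to its derivative cancel. By the theorem of Kempf and Ness \cite{KN}, an orbit of a reductive group which contains a critical point of the norm is closed. Regular functions on the orbit are therefore restrictions of polynomials.
\end{proof}

From now on, $T$, $s_R$, $Y_j$, $X_j^A$, $a_j$, and $b_j$ are formed with the solution at time $t$, while $r_j$ always refers to $t=0$.

\begin{lemma}[Time evolution]\label{timelemma}
We have $a_j(k,t)=a_j(k,0)$ and $b_j(k,t)=e^{t\beta_j(\cZ)}b_j(k,0)$.
\end{lemma}
\begin{proof}
The compatibility condition gives $\partial_tT(R,-R)=Z(R)T(R,-R)-T(R,-R)Z(-R)$. By \eqref{Tbound}, replacing $Z(\pm R)$ by $\cZ$ changes $\partial_t(v_j^\dagger s_Rv_j)$ and $\partial_t(v_j^\dagger s_Rv_j')$ by terms which tend to zero as $R\to\infty$, locally uniformly in $t$. In the limit, $\partial_ta_j=0$ and $\partial_tb_j=\beta_j(\cZ)b_j$.
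\end{proof}

For $\beta\in O_j$ we write $r_\beta=r_j$, and similarly for $\nu_\beta$, $\chi^\pm_\beta$, and $\psi^\pm_\beta$. If $k=e^w$, then \eqref{my} gives $\beta(x\cL+t\cZ)=i\Phi_\beta$, where
\begin{align*}
\Phi_\beta=m_\beta\big(t\cosh(w-iy_\beta)-x\sinh(w-iy_\beta)\big).
\end{align*}
Roots with the same $y_\beta$ are orthogonal by Lemma \ref{coxlemma}. As $\fg$ is simply laced, the corresponding copies of $\mathfrak{sl}_2$ commute with each other.

\begin{proposition}[RH problem for $M$]\label{RHprop}
For each $(x,t)\in\R^2$ there is a function $M(x,t,\cdot):\C\setminus(\Gamma\cup\{0\})\to G$ with the following properties:
\begin{enumerate}[$(a)$]
\item $M$ is analytic in each $D_l$ and extends continuously to $\bar D_l$.
\item $M\to e^{u(x,t)/2}$ as $k\to\infty$, and $M\to e^{-u(x,t)/2}$ as $k\to0$.
\item At $k=e^{\theta+iy}\in\Gamma$, the boundary values $M_+$ and $M_-$ from larger and smaller $\arg k$ satisfy
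\begin{align}\label{jump}
M_+=M_-J,\qquad J=\prod_{\beta:\,y_\beta=y}\exp\big(\overline{r_\beta(\theta)}\,e^{-i\Phi_\beta}F_\beta\big)\exp\big(-r_\beta(\theta)\,e^{i\Phi_\beta}E_\beta\big).
\end{align}
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $k\in\bar D_1$. By Theorem \ref{th1}, the numbers $v_j^\dagger s_Rv_j$ are nonzero for large $R$. Hence there is a Gauss decomposition $s_R=n_-\mathsf d\,n_+$ with $n_\pm\in N_\pm$ and $\mathsf d\in\exp\ft$. Put
\begin{align}\label{MR}
M_R=T(x,-R)\,e^{-R\cL}\,n_+^{-1}e^{-x\cL}=T(x,R)\,e^{R\cL}\,n_-\mathsf d\,e^{-x\cL}.
\end{align}
By \eqref{jostlim}, the first expression gives $M_Rv_j\to Y_j$, and the second gives $v_j^\dagger M_R^{-1}\to X_j^A/a_j$. By Lemma \ref{orbitlemma}, $M_R$ converges to an element $M\in G$ with
\begin{align*}
\Pi(M)=(Y_j,\,X_j^A/a_j)_{j=1}^n,
\end{align*}
and $M$ is a fixed polynomial in these quantities. Propositions \ref{jostprop} and \ref{endprop} now give $(a)$ and $(b)$ on $\bar D_1$.

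The dihedral group generated by $k\mapsto\omega k$ and $k\mapsto\bar k$ permutes the $2h$ sectors simply transitively. We extend $M$ by $M(\omega k)=\cA M(k)$ and $M(\bar k)=\cB M(k)$. Since $\cA$ and $\cB$ fix $e^{\pm u/2}$, properties $(a)$ and $(b)$ hold in all sectors.

It suffices to prove $(c)$ on $\Gamma_l$ for $l=0,1$. There the boundary value from outside $D_1$ is $\sigma_l(M)$, where $M$ denotes the value from inside. Since $\sigma_l$ fixes $T$ and $\cL$ on $\Gamma_l$, \eqref{MR} gives
\begin{align*}
\sigma_l(M_R)^{-1}M_R=e^{x\cL}J_Re^{-x\cL},\qquad J_R=\sigma_l(n_+)\,n_+^{-1}=\sigma_l(n_-\mathsf d)^{-1}\,n_-\mathsf d .
\end{align*}
Let $P_\pm\supset N_\pm$ be the opposite parabolic subgroups defined by $\mathsf S(l\pi/h)$. They and their unipotent radicals are invariant under $\sigma_l$. The two expressions for $J_R$ show that it lies in the Levi subgroup $P_+\cap P_-$, so it can be computed modulo the unipotent radical of $P_+$. Modulo this radical,
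\begin{align*}
n_+\equiv\prod_{j\in I_l}\exp(c_jE_j),\qquad c_j=v_j^\dagger n_+v_j'=\frac{v_j^\dagger s_Rv_j'}{v_j^\dagger s_Rv_j}.
\end{align*}
By Proposition \ref{idprop}$(b)$, it follows that
\begin{align*}
J_R=\prod_{j\in I_l}\exp(\bar c_jF_j)\exp(-c_jE_j).
\end{align*}
We let $R\to\infty$ and use Lemma \ref{timelemma}. For $l=0$ the sector $D_1$ lies on the $+$ side, and we obtain \eqref{jump}. For $l=1$ it lies on the $-$ side, so the jump comes from $J_R^{-1}=\prod\exp(c_jE_j)\exp(-\bar c_jF_j)$. This is again \eqref{jump}, because $\gamma_j=-\beta_j$ and $E_{\gamma_j}=F_j$ for $j\in I_1$, and because of the conjugation in \eqref{rdef}.
\end{proof}

\begin{remark}\label{uniqrem}\upshape
If two solutions $u,\tilde u$ have the same reflection coefficients, then $M\tilde M^{-1}$ is bounded and has no jumps, so it is constant in $k$. Comparing its limits at $\infty$ and $0$ gives $e^{(u-\tilde u)/2}=e^{-(u-\tilde u)/2}$, that is, $u=\tilde u$.
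\end{remark}

\section{Proof of Theorem \ref{th2}}\label{asymsec}

We use the $\dbar$ version \cite{DMM} of the steepest descent method \cite{DZ}. Until Section \ref{negsec}, $t$ is large and positive. Fix $\epsilon\in(0,1/4)$. Constants may depend on $\epsilon$ and on the data, but not on $x$ or $t$.

We work on the cylinder $\C/2\pi i\Z$ in the variable $w=\log k=\theta+iy$, so that $\Gamma$ consists of $2h$ horizontal lines. Set $\theta_0=\pm\infty$ if $\pm x\ge t$. Near the line $y=y_\beta$ we write
\begin{align*}
\xi=\theta-\theta_0,\qquad\eta=y-y_\beta,\qquad\zeta=\xi+i\eta,\qquad\xi_1=\min(|\xi|,1).
\end{align*}
We have $\im\Phi_\beta=m_\beta(t\sinh\theta-x\cosh\theta)\sin\eta$. For all $x\in\R$,
\begin{align*}
|t\sinh\theta-x\cosh\theta|\ge t\cosh\theta\,|\tanh\theta-\tanh\theta_0|\ge te^{-|\theta|}|\tanh\xi| .
\end{align*}
Hence, for $|\eta|\le\pi/(2h)$, the function $\im\Phi_\beta$ has the sign of $\xi\eta$ and
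\begin{align}\label{imphi}
|\im\Phi_\beta|\ge c\,te^{-|\theta|}\xi_1|\eta|.
\end{align}
If $\theta_0$ is finite, then $\Phi_\beta=m_\beta\tau\cosh\zeta$ and
\begin{align}\label{tau}
\tau\ge te^{-|\theta_0|}.
\end{align}

\subsection{The function $\delta$}
Define $\delta(w)\in\exp\ft$ by the Cauchy integral
\begin{align*}
\log\delta(w)=-i\sum_\beta\beta\int_{-\infty}^{\theta_0}\frac{\nu_\beta(s)\,ds}{1-e^{w-s-iy_\beta}},
\end{align*}
where the sum runs over all roots. Let $\delta^{\pm\beta}=e^{\pm\beta(\log\delta)}$, so that $\delta E_\beta\delta^{-1}=\delta^\beta E_\beta$ and $\delta F_\beta\delta^{-1}=\delta^{-\beta}F_\beta$.

\begin{lemma}\label{deltalemma}
The function $\delta$ has the following properties:
\begin{enumerate}[$(a)$]
\item It is analytic away from the part of $\Gamma$ where $\theta\le\theta_0$. For $\theta<\theta_0$ it has continuous boundary values with $\delta_+=\delta_-\exp\big(2\pi\sum_{y_\beta=y}\nu_\beta(\theta)\beta\big)$.
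\item $\delta^{\pm1}$ are bounded uniformly in $w$ and $\theta_0$, and $\delta\to I$ as $\theta\to\pm\infty$.
\item If $\theta_0$ is finite, $|\zeta|\le\pi/(4h)$, and $|\eta|\ge|\xi|/3$, then, uniformly in $\theta_0$,
\begin{align*}
\delta^\beta=\zeta^{-2i\nu_\beta(\theta_0)}e^{-i\chi_\beta^+(\theta_0)}+O(|\zeta|^{1-\epsilon}),
\end{align*}
where the principal branch is used.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ is the Plemelj formula. The densities are smooth and decay rapidly, so $\log\delta$ tends to $0$ as $\theta\to+\infty$ and to $-i\sum_\beta\beta\int_{-\infty}^{\theta_0}\nu_\beta\,ds$ as $\theta\to-\infty$. The latter sum vanishes by Lemma \ref{coxlemma}$(c)$. Integration by parts gives
\begin{align}\label{parts}
\log\delta=-i\sum_\beta\beta\Big(\nu_\beta(\theta_0)\log(1-e^{\theta_0+iy_\beta-w})-\int_{-\infty}^{\theta_0}\nu_\beta'(s)\log(1-e^{s+iy_\beta-w})\,ds\Big),
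\end{align}
with principal logarithms and with no boundary term if $\theta_0$ is infinite. The elements $\beta\in\ft$ are Hermitian, so the real parts of the logarithms contribute a unitary factor to $\delta$. The imaginary parts are bounded by $\pi$. This proves $(b)$.

By the symmetry $\cA$, it suffices to prove $(c)$ for $\beta=\gamma_j$, where $j\in I_l$. We apply $\gamma_j$ to \eqref{parts}. Among the roots on the line $y=y_{\gamma_j}$, only $\gamma_j$ itself contributes, and its boundary term gives $-2i\nu_j(\theta_0)\log\zeta+O(\zeta)$. The other boundary terms are analytic at $\zeta=0$. In the region considered, the $\zeta$-derivatives of the integrals are $O(1+|\log|\zeta||)$, since the $\nu_\beta'$ are bounded and integrable. We may thus evaluate all the remaining terms at $\zeta=0$, with an error $O(|\zeta|^{1-\epsilon})$.

The involution $-\mathsf w_l$ preserves each orbit and the products $(\gamma_j,\beta)$, and it reverses the sign of $y_\beta-y_{\gamma_j}$. At $\zeta=0$ the logarithms can therefore be replaced by their real parts. Comparison with \eqref{Kdef} and \eqref{chidef} shows that the remaining terms add up to $-i\chi_j^+(\theta_0)$.
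\end{proof}

\subsection{Removal of the jumps}
Let $c_0=\pi/(4h)$. Let $\kappa$ be a smooth radial function on $\C$ which equals $1$ for $|z|\le c_0/2$ and is supported in $|z|<c_0$. Let $\varphi$ be smooth on $\C\setminus\{0\}$ and homogeneous of degree zero, with $\varphi=1$ for $|\im z|\le|\re z|/3$ and $\varphi=0$ for $|\im z|\ge|\re z|/2$. If $\theta_0$ is infinite, $\varphi(\zeta)$ means $1$. Put
\begin{align*}
\tilde r_\beta(\theta)=\begin{cases}r_\beta(\theta),&\theta>\theta_0,\\ -r_\beta(\theta)/(1-|r_\beta(\theta)|^2),&\theta<\theta_0,\end{cases}
\end{align*}
and define $\Omega=\sum_\beta\Omega_\beta$, where
\begin{align}\label{Omega}
\Omega_\beta=\varphi(\zeta)\,\kappa(\eta/2)\times\begin{cases}\tilde r_\beta(\theta)\,\delta^\beta e^{i\Phi_\beta}E_\beta,&\xi\eta>0,\\[2pt]
\overline{\tilde r_\beta(\theta)}\,\delta^{-\beta}e^{-i\Phi_\beta}F_\beta,&\xi\eta<0.\end{cases}
\end{align}
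Terms belonging to different lines have disjoint supports, and terms belonging to the same line commute. The function $\Omega$ is bounded and tends to zero as $\theta\to\pm\infty$.

We claim that
\begin{align}\label{factor}
\delta_-J\delta_+^{-1}=e^{\Omega_-}e^{-\Omega_+}\qquad\text{on $\Gamma$, for }\theta\ne\theta_0.
\end{align}
For $\theta>\theta_0$ this is immediate from \eqref{jump}. For $\theta<\theta_0$ it follows from Lemma \ref{deltalemma}$(a)$ and the identity
\begin{align*}
\begin{pmatrix}1&0\\ \bar r&1\end{pmatrix}\begin{pmatrix}1&-r\\0&1\end{pmatrix}
=\begin{pmatrix}1&\frac{-r}{1-|r|^2}\\0&1\end{pmatrix}
\begin{pmatrix}\frac1{1-|r|^2}&0\\0&1-|r|^2\end{pmatrix}
\begin{pmatrix}1&0\\ \frac{\bar r}{1-|r|^2}&1\end{pmatrix}.
\end{align*}
We apply it with $r=r_\beta e^{i\Phi_\beta}$ through the homomorphism $\iota_\beta:SL_2(\C)\to G$ determined by $E_\beta$ and $F_\beta$.

By \eqref{factor}, the bounded function
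\begin{align*}
M^{(1)}=e^{-u(x,t)/2}M\delta^{-1}e^\Omega
\end{align*}
is continuous away from the $2h$ points $\zeta=0$. Off $\Gamma$ it satisfies $\dbar M^{(1)}=M^{(1)}W$, where $W=\dbar\Omega$.

\subsection{The local parametrices}
If $\theta_0$ is infinite, set $P=I$ and $B_l=0$. Otherwise, let
\begin{align}\label{qdef}
q_\beta=r_\beta(\theta_0)\exp\Big(i\big(m_\beta\tau+\nu_\beta(\theta_0)\log(m_\beta\tau)-\chi_\beta^+(\theta_0)\big)\Big).
\end{align}
By Theorem \ref{th1}$(iv)$, the $q_\beta$ stay in a compact subset of the unit disk. Let $\mu(q,z)$ be the function of Lemma \ref{modellemma}. Near the point $\theta_0+il\pi/h$, where $0\le l<2h$, define
\begin{align*}
P_l=\prod_{y_\beta=l\pi/h}\iota_\beta\big(\mu(q_\beta,\sqrt{m_\beta\tau}\,\zeta)\big),\qquad P=I+\kappa(\zeta)(P_l-I).
\end{align*}
Set $P=I$ outside the $2h$ disks $|\zeta|<c_0$.

By \eqref{tau} and Theorem \ref{th1}$(iii)$, we have $|q_\beta|\tau^{-1/2}=O(t^{-1/2})$ and $|q_\beta|\tau^{-1}=O(t^{-1})$, uniformly up to the light cone. On the annulus $c_0/2\le|\zeta|\le c_0$, Lemma \ref{modellemma} therefore gives
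\begin{align}\label{Bl}
P_l=I+\frac{B_l}\zeta+O(t^{-1}),\qquad
B_l=\sum_{y_\beta=l\pi/h}\sqrt{\frac{\nu_\beta(\theta_0)}{m_\beta\tau}}\big(e^{i\psi_\beta^+}E_\beta+e^{-i\psi_\beta^+}F_\beta\big),
\end{align}
and $B_l=O(t^{-1/2})$. On the inner disk, $P=P_l$ ranges in a compact subset of $G$. Thus $P^{\pm1}$ are uniformly bounded for large $t$. The function $Q=M^{(1)}P^{-1}$ satisfies
\begin{align*}
\dbar Q=Q\mathcal W,\qquad\mathcal W=(PW-\dbar P)P^{-1}.
\end{align*}

\begin{lemma}\label{Wlemma}
Uniformly for $x\in\R$,
\begin{align*}
\|\mathcal W\|_{L^1}=O(t^{-1/2}),\qquad\|\mathcal W\|_{L^{2+\epsilon}}=O(t^{-1/2+2\epsilon}),\qquad
\frac1\pi\iint\mathcal W=\sum_lB_l+O(t^{-1+2\epsilon}).
\end{align*}
\end{lemma}
\begin{proof}
The function $\mathcal W$ is supported in the strips $|\eta|\le2c_0$. On each strip, let
\begin{align*}
\mathcal E=e^{-3|\theta|}\,\xi_1^{-\epsilon}\exp\big(-c\,te^{-|\theta|}\xi_1|\eta|\big)
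\end{align*}
with a small $c>0$. In \eqref{Omega}, only the factors $\varphi$, $\kappa$, and $\tilde r_\beta$ fail to be analytic. By \eqref{imphi}, Lemma \ref{deltalemma}$(b)$, and Theorem \ref{th1}, the terms of $W$ in which $\dbar$ falls on $\kappa$ or $\tilde r_\beta$ are $O(\mathcal E)$. Since $\dbar\varphi=O(|\zeta|^{-1})$, the same is true of the remaining term for $|\zeta|\ge c_0/2$.

By Lemma \ref{modellemma} and \eqref{qdef}, we have $\dbar P_l=P_lW^0$ for $|\zeta|\le c_0$. Here $W^0$ is obtained from the terms of $W$ which contain $\dbar\varphi$ by the replacements
\begin{align*}
\tilde r_\beta(\theta)\to\tilde r_\beta(\theta_0\pm0),\qquad\delta^\beta\to\zeta^{-2i\nu_\beta(\theta_0)}e^{-i\chi^+_\beta(\theta_0)},\qquad\Phi_\beta\to m_\beta\tau\big(1+\tfrac12\zeta^2\big),
\end{align*}
where $\pm$ is the sign of $\xi$. On the support of $\dbar\varphi$, the quantities $|\xi|$, $|\eta|$, and $|\zeta|$ are comparable. There the first replacement changes $\tilde r_\beta$ by $O(e^{-3|\theta|}|\zeta|)$, and the second changes $\delta^{\pm\beta}$ by $O(|\zeta|^{1-\epsilon})$. Both exponentials are $O(e^{-c\tau|\zeta|^2})$, and their difference is
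\begin{align*}
O\big(\tau|\zeta|^4e^{-c\tau|\zeta|^2}\big)=O\big(|\zeta|^2e^{-c\tau|\zeta|^2/2}\big).
\end{align*}
In view of \eqref{tau}, we obtain $W-W^0=O(\mathcal E)$ on the disks and $W^0=O(\mathcal E)$ on the annuli. On the inner disks, $\mathcal W=P(W-W^0)P^{-1}$. Using \eqref{Bl} on the annuli, we conclude that on the $l$th strip
\begin{align}\label{Wsplit}
\mathcal W=-\dbar\kappa(\zeta)\,\frac{B_l}\zeta+O\big(t^{-1}|\dbar\kappa(\zeta)|\big)+O(\mathcal E).
\end{align}
The first two terms are absent if $\theta_0$ is infinite.

For $0<a\le1$ and $X>0$ we have $e^{-X}\le X^{-a}$, and hence
\begin{align*}
\mathcal E\le Ct^{-a}e^{-2|\theta|}\xi_1^{-a-\epsilon}|\eta|^{-a}.
\end{align*}
The choice $a=1-2\epsilon$ gives $\|\mathcal E\|_{L^1}=O(t^{-1+2\epsilon})$. The choice $a=\frac12-2\epsilon$ gives $\|\mathcal E\|_{L^{2+\epsilon}}=O(t^{-1/2+2\epsilon})$, because $(2+\epsilon)(\frac12-\epsilon)<1$. Since $\frac1\pi\iint\zeta^{-1}\dbar\kappa=-\kappa(0)=-1$, the lemma follows from \eqref{Wsplit}.
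\end{proof}

\subsection{The asymptotics as $t\to+\infty$}
For functions on the cylinder, let
\begin{align*}
(\mathcal Cf)(w)=\frac1\pi\iint\frac{f(w')}{e^{w-w'}-1}\,d\theta'dy'.
\end{align*}
The kernel is bounded away from its simple pole. By H\"older's inequality, $\mathcal C$ is a bounded map from $L^1\cap L^{2+\epsilon}$ to the bounded continuous functions. Moreover, $\dbar\mathcal Cf=f$, and $\mathcal Cf$ tends to $0$ as $\theta\to+\infty$ and to $-\frac1\pi\iint f$ as $\theta\to-\infty$.

For each fixed $(x,t)$, the function $Q$ is bounded. By Proposition \ref{RHprop}$(b)$, it tends to $I$ as $\theta\to+\infty$ and to $e^{-u(x,t)}$ as $\theta\to-\infty$. The difference $Q-\mathcal C(Q\mathcal W)$ is bounded, analytic off $\Gamma$, and continuous away from finitely many points. By the theorems of Morera and Liouville it is constant, so
\begin{align}\label{Qeq}
Q=I+\mathcal C(Q\mathcal W).
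\end{align}
Lemma \ref{Wlemma} now implies that $\|Q-I\|_{L^\infty}=O(t^{-1/2+2\epsilon})$. Letting $\theta\to-\infty$ in \eqref{Qeq} and using the lemma again, we find
\begin{align}\label{final}
e^{-u(x,t)}=I-\frac1\pi\iint Q\mathcal W=I-\sum_lB_l+O(t^{-1+2\epsilon}).
\end{align}
Since $u(x,t)$ is Hermitian and $B_l=O(t^{-1/2})$, taking logarithms gives $u=\sum_lB_l+O(t^{-1+2\epsilon})$. Finally,
\begin{align*}
\sum_{\beta\in O_j}E_\beta=\sqrt h\,H_j,\qquad\sum_{\beta\in O_j}F_\beta=\sqrt h\,H_j^\dagger,
\end{align*}
and $\dagger$ is complex conjugation on $\fh=\C^n$. As $\epsilon$ is arbitrary, this proves Theorem \ref{th2} for $t\to+\infty$.

\subsection{The asymptotics as $t\to-\infty$}\label{negsec}
Formula \eqref{final} evaluates $M(\infty)^{-1}M(0)$. Its proof uses only the analyticity, the jump \eqref{jump}, the existence in $G$ of the two limits of $M$, and parts $(iii)$ and $(iv)$ of Theorem \ref{th1}. In particular, it is valid for any choice of the phases of the root vectors $E_\beta$.

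Let $\sigma$ be the antilinear automorphism which fixes all $E_j$ and $F_j$. It commutes with $\dagger$ and multiplies each $E_\beta$ by a phase. For $t<0$, put
\begin{align*}
\tilde M(k)=\sigma\big(M(x,t,1/\bar k)\big).
\end{align*}
Then $\tilde M$ satisfies \eqref{jump} at the point $(x,-t)$, with $\sigma E_\beta$ in place of $E_\beta$ and $\overline{r_\beta(-\theta)}$ in place of $r_\beta(\theta)$. Its stationary point is $-\theta_0$, and $\tilde M(\infty)^{-1}\tilde M(0)=\sigma(e^{u})$.

Under these substitutions, $\arg r_j$ changes sign and $\chi_j^+$ becomes $\chi_j^-(\theta_0)$. By \eqref{psidef}, the phase $\psi_j^+$ thus becomes $-\psi_j^--\pi$. We apply \eqref{final} to $\tilde M$ and then apply $\sigma$. This gives
\begin{align*}
e^{u}=I+\sum_\beta\sqrt{\frac{\nu_\beta(\theta_0)}{m_\beta\tau}}\big(e^{i\psi_\beta^-}E_\beta+e^{-i\psi_\beta^-}F_\beta\big)+O(|t|^{-1+2\epsilon}),
\end{align*}
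where the sum is absent for $|x|\ge|t|$. Taking logarithms completes the proof of Theorem \ref{th2}. \qed

\appendix
\section{The model problem}

For $|q|<1$, let $\nu=-\frac1{2\pi}\log(1-|q|^2)$. Put $\tilde q=q$ for $\re z>0$ and $\tilde q=-q/(1-|q|^2)$ for $\re z<0$. Using principal branches, define
\begin{align*}
\Omega^0(z)=\begin{cases}\tilde q\,z^{-2i\nu}e^{iz^2/2}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),&\re z\im z>0,\\[3pt]
\overline{\tilde q}\,z^{2i\nu}e^{-iz^2/2}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right),&\re z\im z<0.\end{cases}
\end{align*}
Let $\Sigma=\{|\im z|<|\re z|\}$, so that $\partial\Sigma$ is a cross. We use the parabolic cylinder solution of \cite{DZ}, with the bounds of \cite[Appendix B]{Le}, in the following normalization.

There is a function $\mu^X(q,\cdot):\C\setminus\partial\Sigma\to SL_2(\C)$ which is analytic and has continuous boundary values on $\partial\Sigma\setminus\{0\}$. Its boundary value from inside $\Sigma$ equals its boundary value from outside multiplied on the right by $e^{\Omega^0}$. For $q$ in a compact subset of the unit disk, $\mu^X$ is uniformly bounded and
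\begin{align}\label{modelest}
\bigg|\mu^X-I-\frac1z\begin{pmatrix}0&\mathfrak b\\ \bar{\mathfrak b}&0\end{pmatrix}\bigg|\le\frac{C|q|}{|z|^2},\qquad
\mathfrak b=\sqrt\nu\,e^{i(\arg q-\frac\pi4-\arg\Gamma(1+i\nu))}.
\end{align}

Since conventions vary, we recall how $\mathfrak b$ is computed. With $\sigma_3=\operatorname{diag}(1,-1)$, one has $\mu^X=\Psi e^{-iz^2\sigma_3/4}z^{i\nu\sigma_3}\exp(\mathbf 1_\Sigma\Omega^0)$, where $\Psi$ is analytic off $\R$ and
\begin{align*}
\Psi'=\begin{pmatrix}iz/2&-i\mathfrak b\\ i\bar{\mathfrak b}&-iz/2\end{pmatrix}\Psi,\qquad
\Psi_-^{-1}\Psi_+=\begin{pmatrix}1&-q\\ \bar q&1-|q|^2\end{pmatrix}.
\end{align*}
In terms of the parabolic cylinder function $D_{i\nu}$, the entry $\Psi_{22}$ equals $e^{-3\pi\nu/4}D_{i\nu}(e^{-3\pi i/4}z)$ in the upper half-plane and $e^{\pi\nu/4}D_{i\nu}(e^{\pi i/4}z)$ in the lower half-plane. The Wronskian of $D_{i\nu}(z)$ and $D_{i\nu}(-z)$ is $\sqrt{2\pi}/\Gamma(-i\nu)$. The $(12)$ entry of the jump relation therefore reads
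\begin{align*}
i\bar{\mathfrak b}q=-\frac{\sqrt{2\pi}\,e^{\pi i/4-\pi\nu/2}}{\Gamma(-i\nu)},
\end{align*}
which gives the value in \eqref{modelest}.

\begin{lemma}\label{modellemma}
The function $\mu=\mu^X\exp((\varphi-\mathbf 1_\Sigma)\Omega^0)$ takes values in $SL_2(\C)$, is smooth on $\C\setminus\{0\}$, and satisfies $\dbar\mu=\mu\,(\dbar\varphi)\,\Omega^0$. For $q$ in a compact subset of the unit disk, it is uniformly bounded and satisfies \eqref{modelest}.
\end{lemma}
\begin{proof}
Near $\partial\Sigma\setminus\{0\}$ we have $\varphi=0$, so the exponential factor cancels the jump of $\mu^X$. Near $\R\setminus\{0\}$ and outside $\Sigma$ this factor is the identity. Elsewhere $\Omega^0$ is analytic, which gives the $\dbar$-equation. The bounds hold because $\Omega^0=O(|q|e^{-c|z|^2})$ on the support of $\varphi-\mathbf 1_\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFZ} A. E. Arinshtein, V. A. Fateev, and A. B. Zamolodchikov, Quantum $S$-matrix of the $(1+1)$-dimensional Todd chain, {\it Phys. Lett. B} {\bf 87} (1979), 389--392.

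\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, {\it Comm. Pure Appl. Math.} {\bf 37} (1984), 39--90.

\bibitem{BJ} E. J. Beggs and P. R. Johnson, Inverse scattering and solitons in $A_{n-1}$ affine Toda field theories, {\it Nucl. Phys. B} {\bf 484} (1997), 653--681.

\bibitem{BCDS} H. W. Braden, E. Corrigan, P. E. Dorey, and R. Sasaki, Affine Toda field theory and exact $S$-matrices, {\it Nucl. Phys. B} {\bf 338} (1990), 689--746.

\bibitem{CL} C. Charlier and J. Lenells, The ``good'' Boussinesq equation: a Riemann-Hilbert approach, {\it Indiana Univ. Math. J.} {\bf 71} (2022), 1505--1562.

\bibitem{CLW} C. Charlier, J. Lenells, and D.-S. Wang, The ``good'' Boussinesq equation: long-time asymptotics, {\it Anal. PDE} {\bf 16} (2023), 1351--1388.

\bibitem{CVZ} P.-J. Cheng, S. Venakides, and X. Zhou, Long-time asymptotics for the pure radiation solution of the sine-Gordon equation, {\it Comm. Partial Differential Equations} {\bf 24} (1999), 1195--1262.

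\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, {\it Ann. of Math.} {\bf 137} (1993), 295--368.

\bibitem{De} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein-Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 34} (2001), 1--61.

\bibitem{DMM} M. Dieng, K. D. T.-R. McLaughlin, and P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, {\it Fields Inst. Commun.} {\bf 83} (2019), 253--291.

\bibitem{Do} P. Dorey, Root systems and purely elastic $S$-matrices, {\it Nucl. Phys. B} {\bf 358} (1991), 654--676.

\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg-de Vries type, {\it J. Soviet Math.} {\bf 30} (1985), 1975--2036.

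\bibitem{FZ} S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, {\it J. Amer. Math. Soc.} {\bf 12} (1999), 335--380.

\bibitem{Fr} M. D. Freeman, On the mass spectrum of affine Toda field theory, {\it Phys. Lett. B} {\bf 261} (1991), 57--61.

\bibitem{FLO} A. Fring, H. C. Liao, and D. I. Olive, The mass spectrum and coupling in affine Toda theories, {\it Phys. Lett. B} {\bf 266} (1991), 82--86.

\bibitem{GY} V. S. Gerdjikov and A. B. Yanovski, Completeness of the eigenfunctions for the Caudrey-Beals-Coifman system, {\it J. Math. Phys.} {\bf 35} (1994), 3687--3725.

\bibitem{Ho} T. Hollowood, Solitons in affine Toda field theories, {\it Nucl. Phys. B} {\bf 384} (1992), 523--540.

\bibitem{HWZ} L. Huang, D.-S. Wang, and X. Zhu, Long-time asymptotics of the Tzitz\'eica equation on the line, arXiv:2404.04999.

\bibitem{Hu} J. E. Humphreys, {\it Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

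\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in {\it Algebraic geometry}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, {\it Amer. J. Math.} {\bf 81} (1959), 973--1032.

\bibitem{Le} J. Lenells, The nonlinear steepest descent method for Riemann-Hilbert problems of low regularity, {\it Indiana Univ. Math. J.} {\bf 66} (2017), 1287--1332.

\bibitem{LS} H. Lindblad and A. Soffer, A remark on asymptotic completeness for the critical nonlinear Klein-Gordon equation, {\it Lett. Math. Phys.} {\bf 73} (2005), 249--258.

\bibitem{MRV} D. Masoero, A. Raimondo, and D. Valeri, Bethe Ansatz and the spectral theory of affine Lie algebra-valued connections I. The simply-laced case, {\it Comm. Math. Phys.} {\bf 344} (2016), 719--750.

\bibitem{Mi} A. V. Mikhailov, The reduction problem and the inverse scattering method, {\it Physica D} {\bf 3} (1981), 73--117.

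\bibitem{MOP} A. V. Mikhailov, M. A. Olshanetsky, and A. M. Perelomov, Two-dimensional generalized Toda lattice, {\it Comm. Math. Phys.} {\bf 79} (1981), 473--488.

\bibitem{Ni} M. R. Niedermaier, GLM equations, tau function and scattering data, {\it Comm. Math. Phys.} {\bf 160} (1994), 391--429.

\bibitem{OT} D. Olive and N. Turok, The symmetries of Dynkin diagrams and the reduction of Toda field equations, {\it Nucl. Phys. B} {\bf 215} (1983), 470--494.

\bibitem{OTU} D. I. Olive, N. Turok, and J. W. R. Underwood, Affine Toda solitons and vertex operators, {\it Nucl. Phys. B} {\bf 409} (1993), 509--546.

\bibitem{St} R. Steinberg, Finite reflection groups, {\it Trans. Amer. Math. Soc.} {\bf 91} (1959), 493--504.

\bibitem{TT} S.-F. Tian and J.-F. Tong, On the Cauchy problem for the Tzitz\'eica equation: Soliton resolution conjecture and asymptotic analysis, arXiv:2609.30858.

\end{thebibliography}

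\end{document}
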